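# Side-information Scalable Source Coding Without Excess Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** An encoder sends a layered description of a memoryless source, and decoder $k$ combines the first $k$ layers with side information of its own. We determine when all the decoders can operate at their Wyner–Ziv rates. The criterion is single-letter. It holds for every finite-alphabet source, any number of decoders and arbitrary side information, with no degradedness or support condition. In particular, decoders with equal Wyner–Ziv rates can share an optimal code if and only if they share an optimal test channel. For two stages with the better side information at the first, we prove that the inner bound of Tian and Diggavi is tight whenever the sum rate equals the Heegard–Berger function. Finally, we give a new converse for their doubly symmetric binary source. It determines the whole rate region when the crossover probability or the second distortion is at least $1/5$, and, for every crossover probability, the least sum rate compatible with an optimal first stage.

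## I. Introduction

Suppose that one bitstream must serve several receivers. Each holds side information that the sender cannot see, and each stops reading as soon as it can meet its distortion target. A receiver served alone would need its Wyner–Ziv rate [1]. When can the common stream let every receiver stop at exactly that rate? When it cannot, how early can the first receiver finish without making the stream longer?

Tian and Diggavi [2] studied this setting under the name of side-information scalable (SI-scalable) source coding, and called the first property *perfect scalability*. Without side information it is successive refinability, which was characterized by Koshelev [3] and by Equitz and Cover [4]. For lossless reconstruction it holds whenever the receivers are ordered by conditional entropy [5], [6]. The known criteria for general lossy problems require degraded side information. Steinberg and Merhav [7] treated two stages with improving side information, and [8] extended their result to more stages. The opposite order was treated in [2], for two stages and under a support condition. That paper also solved the scalar Gaussian problem.

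These criteria are derived from converses for the rate region, which are weak outside the degraded case. Even with one layer and two decoders, the problem of Heegard and Berger [9] has been solved only under structural assumptions [9]–[12]. Watanabe and Kuzuoka [13] pointed out that this obstructs the study of Wyner–Ziv codes that are universal over the side-information channel. General inner bounds are given in [14]. For two stages with $X\leftrightarrow Y_1\leftrightarrow Y_2$, the bounds of [2] do not meet, and its binary example was solved only in part.

This work gives three results.

1. Theorem 1 characterizes perfect scalability for all finite-alphabet sources, any number of decoders and arbitrary side information.
2. Theorem 2 determines, for all sources with $X\leftrightarrow Y_1\leftrightarrow Y_2$, the achievable rate pairs of minimum sum rate. It is the counterpart of Ahlswede's theorem on multiple descriptions without excess rate [15].
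3. Theorems 3–5 give a new converse for the binary example of [2], and use it to settle the cases listed in the abstract.

The first two converses reveal a suitably chosen number of coordinates in order to remove dependence among the others. This device goes back to the wringing technique [15] and to the pinning lemma [16], [17]. The third converse uses a reference measure with Lipschitz logarithm, a property exploited for interference channels by Polyanskiy and Wu [18]. It also uses the nonexpansiveness of order-preserving homogeneous maps [19]. All the coding schemes below are forms of the nested binning of [2].

Section II fixes the notation. Section III treats perfect scalability, Section IV the minimum sum rate, and Section V the binary source. Section VI concludes, and the longer proofs are in the appendices.

## II. Notation and Preliminaries

Alphabets are finite and logarithms are natural. Let $(X,Y_1,\dots,Y_N)$ be a memoryless source, with blocks $\mathbf X=(X_1,\dots,X_n)$ and $\mathbf Y_k=(Y_{k,1},\dots,Y_{k,n})$. For a set $E$ of coordinates, $X_E$ is the corresponding subvector and $\bar E$ is the complement of $E$. We write $\bar i$ for all coordinates except $i$.

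Decoder $k$ has a distortion measure $d_k:\mathcal X\times\hat{\mathcal X}_k\to[0,\bar d]$ and a target $D_k\ge \mathbb E\min_{\hat x}d_k(X,\hat x)$. For an observation $S$, put $\delta_k(S)=\min_f\mathbb E\,d_k(X,f(S))$.

**Definition 1.** A code of length $n$ consists of messages $T_k=\phi_k(\mathbf X)\in\{1,\dots,M_k\}$ and reconstructions $\psi_k(A_k,\mathbf Y_k)$, where $A_k=(T_1,\dots,T_k)$. A rate vector belongs to $\mathcal R(D_1,\dots,D_N)$ if there are codes with $\frac1n\log M_k\le R_k+o(1)$ and expected per-letter distortions at most $D_k+o(1)$, as $n\to\infty$.

The Wyner–Ziv function of decoder $k$ is
$$R_k^*=R^*_k(D_k)=\min\{I(X;W|Y_k):\ W\leftrightarrow X\leftrightarrow Y_k,\ \delta_k(W,Y_k)\le D_k\}.\tag{1}$$
A minimizer is called an *optimal test channel* for decoder $k$.

**Definition 2.** The source is *perfectly scalable* at $(D_1,\dots,D_N)$ if the rates $R_k=R_k^*-R_{k-1}^*$, with $R_0^*=0$, belong to $\mathcal R(D_1,\dots,D_N)$.

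For $N=2$ and $X\leftrightarrow Y_1\leftrightarrow Y_2$ we use two known results. First, by [9], the minimum sum rate is
$$R_{HB}(D_1,D_2)=\min\,[\,I(Y_1;W_2|Y_2)+I(X;W_1,W_2|Y_1)\,],\tag{2}$$
where $(W_1,W_2)\leftrightarrow X\leftrightarrow (Y_1,Y_2)$ and $\delta_j(W_j,Y_j)\le D_j$. Second, let $\mathcal R_{in}(D_1,D_2)$ consist of the nonnegative pairs with
$$R_1\ge I(X;V,W_1|Y_1),\qquad R_1+R_2\ge I(X;V,W_2|Y_2)+I(X;W_1|V,Y_1)\tag{3}$$
for some $(V,W_1,W_2)\leftrightarrow X\leftrightarrow(Y_1,Y_2)$ satisfying $\delta_j(W_j,Y_j)\le D_j$. Then $\mathcal R_{in}\subseteq\mathcal R$ [2, Theorem 1].

We also need four elementary properties.

**(P1)** The auxiliary alphabets in (1)–(3) may be bounded in size. By compactness, $R_k^*$ and $R_{HB}$ are continuous as the distortions decrease to their targets, and $\mathcal R_{in}$ is closed jointly in rates and distortions.

**(P2)** If $I(X;S'|S)\le\epsilon$, then $\delta_k(S)\le\delta_k(S,S')+\bar d\sqrt{\epsilon/2}$. Indeed, Pinsker's inequality compares the joint law with one satisfying $X\leftrightarrow S\leftrightarrow S'$.

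**(P3)** Changing the law of $(X,S)$ by $\epsilon$ in total variation changes $H(X|S)$ by at most $h_b(\epsilon)+\epsilon\log|\mathcal X|$, where $h_b$ is the binary entropy. To see this, couple the two laws and condition on whether they agree.

**(P4)** A code can be *symmetrized* by applying it to a uniformly random permutation of the coordinates and including the permutation in $A_1$. We retain $A_N\leftrightarrow\mathbf X\leftrightarrow(\mathbf Y_1,\dots,\mathbf Y_N)$ and $I(\mathbf X;A_k)\le\log(M_1\cdots M_k)$. Information quantities and expected distortions become invariant under relabeling of the coordinates.

## III. Perfect Scalability with Arbitrary Side Information

### A. The criterion

**Theorem 1.** *A source is perfectly scalable at $(D_1,\dots,D_N)$ if and only if there exist random variables $W_1,\dots,W_N$ satisfying the following conditions.*

1. *$W_1\leftrightarrow\cdots\leftrightarrow W_N\leftrightarrow X\leftrightarrow(Y_1,\dots,Y_N)$ is a Markov string.*
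2. *Each $W_k$ is an optimal test channel for decoder $k$.*
3. *$I(W_j;Y_k)\le I(W_j;Y_j)$ for all $j<k$.*

*It suffices to consider alphabets with $|\mathcal W_k|\le(|\mathcal X|+N(N+3)/2)^k$.*

Since $I(X;W_j|Y_k)=I(X;W_j)-I(W_j;Y_k)$, condition 3 can be replaced by
$$I(X;W_j|Y_k)\ge R_j^*,\qquad j<k.\tag{4}$$

The usual auxiliary variable for decoder $k$ is $(A_k,Y_{k,\bar i})$. These variables are not nested, because they contain different side information. We instead append to every $A_k$ the same set of *source* coordinates, which covers almost the whole block. Optimality of the code keeps the cost of this addition small. For a suitable size of the set, the remaining source letters are nearly independent given the auxiliary variable. Side information at other coordinates is then useless to every decoder at once.

*Proof of Theorem 1.*

*Sufficiency.* Replacing $W_k$ by $(W_1,\dots,W_k)$ changes none of the quantities involved. The covering lemma for superposition codebooks [20] gives indices $m_1(\mathbf X),\dots,m_N(\mathbf X)$ such that $m^k=(m_1,\dots,m_k)$ determines a codeword $\mathbf w_k$ and $H(m^k)\le nI(X;W_k)+o(n)$. Moreover, the time-averaged law of $(X_i,w_{k,i})$ tends to that of $(X,W_k)$. Now
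$$H(m^j|\mathbf Y_k)=nH(X|Y_k)-H(\mathbf X|m^j,\mathbf Y_k)=H(m^j)-nH(Y_k)+H(\mathbf Y_k|m^j).$$
Bound the last entropy in each expression by $n$ times its time-averaged single-letter version. This gives $H(m^j|\mathbf Y_k)=nI(X;W_j|Y_k)+o(n)$. By (4),
$$H(m^k|m^j,\mathbf Y_k)\le n(R_k^*-R_j^*)+o(n),\qquad 0\le j<k.\tag{5}$$

Fix $\epsilon>0$ and a large $n$, and code over many such blocks. Let $T_k$ be an independent random binning of the sequence of values of $m^k$, at rate $R_k^*-R_{k-1}^*+\epsilon$ per source letter. Decoder $k$ seeks a sequence of values of $m^k$ that is typical with its side information and matches $T_1,\dots,T_k$. A candidate that first differs from the truth in layer $j+1$ must match independent bins of total rate at least $R_k^*-R_j^*+\epsilon$. By (5) and the union bound, decoding succeeds with probability tending to one. The decoder then applies its single-letter reconstruction map.

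*Necessity.* Take symmetrized codes attaining the rates in Definition 2. By (P1), there are $D_k'\to D_k$ and $0<\Delta\to0$ such that the distortions are at most $D_k'$ and
$$I(\mathbf X;A_k)\le n(r_k+\Delta),\qquad r_k=R_k^*(D_k')\to R_k^*.$$
For $1\le e\le n$ define
$$a_k(e)=H(X_1|A_k,X_{e+1}^n),\qquad \beta_{jk}(e)=H(X|Y_k)-H(X_1|A_j,\mathbf Y_k,X_{e+1}^n).$$
Both lie in $[0,\log|\mathcal X|]$. The first is nondecreasing in $e$ and the second is nonincreasing. The chain rule and symmetry give
$$I(\mathbf X;A_j)=I(\mathbf Y_k;A_j)+\sum_{e=1}^n\beta_{jk}(e).\tag{6}$$
The variable $(A_k,Y_{k,\bar1})$ is feasible in (1) at distortion $D_k'$, so $\beta_{kk}(n)\ge r_k$. Taking $j=k$ in (6) therefore yields
$$I(\mathbf X;A_k)\ge nr_k,\qquad I(\mathbf Y_k;A_k)\le n\Delta,\qquad \beta_{kk}(e)\le r_k+n\Delta/e.\tag{7}$$

Fix an integer $L\ge2$ and put $e_s=L^s\lceil n\Delta\rceil$ for $0\le s\le L$. All these numbers are $o(n)$. By telescoping, some $s\ge1$ satisfies
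$$\sum_k[a_k(e_s)-a_k(e_{s-1})]\le N\log|\mathcal X|/L.$$
Set $e=e_s$ and $\epsilon=(N+1)\log|\mathcal X|/L$, and define
$$W_k=(A_k,X_{e+1}^n).$$
These variables are nested. They satisfy condition 1 with coordinate 1 as the generic source letter. Splitting the following sum at $e_{s-1}=e/L$ gives
$$eH(X_1|W_j)-H(X_1^e|W_j)=\sum_{i=1}^e[a_j(e)-a_j(i)]\le e\epsilon .$$
The side-information channel is memoryless, so $I(X_1^e;\mathbf Y_k|W_j)\le eI(X_1;Y_{k,1}|W_j)$. Consequently
$$eH(X_1|W_j,\mathbf Y_k)\ge H(X_1^e|W_j,\mathbf Y_k)\ge eH(X_1|W_j,Y_{k,1})-e\epsilon .$$
In other words, for all $j$ and $k$,
$$0\le\beta_{jk}(e)-I(X_1;W_j|Y_{k,1})=I(X_1;Y_{k,\bar1}|W_j,Y_{k,1})\le\epsilon.\tag{8}$$

We now drop the coordinate index. By (8), (P2) and (7),
$$\delta_k(W_k,Y_k)\le D_k'+\bar d\sqrt{\epsilon/2},\qquad I(X;W_k|Y_k)\le r_k+1/L.\tag{9}$$
For $j<k$ we have $I(\mathbf Y_k;A_j)\le I(\mathbf Y_k;A_k)\le n\Delta$. Hence (6)–(8) give
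$$r_j-\Delta\le\frac1n\sum_{i=1}^n\beta_{jk}(i)\le\frac en\log|\mathcal X|+I(X;W_j|Y_k)+\epsilon.\tag{10}$$

It remains to bound the alphabets. Regard the nested variables as a tree, and apply Carathéodory's theorem at each node, starting from the root. Preserve the conditional law of $X$, the node's contributions to the $N$ distortions, and its contributions to the entropies $H(X|W_j,Y_k)$ for $j\le k$. At most $|\mathcal X|+N(N+3)/2$ children are needed. Let $n\to\infty$ and then $L\to\infty$ along convergent subsequences. Then (9) gives condition 2, and (10) gives (4). ∎

### B. Universal Wyner–Ziv codes

**Corollary 1.** *Suppose that $R_1^*=\cdots=R_N^*=R$. A single message of rate $R$ can serve all $N$ decoders if and only if one test channel is optimal for all of them.*

*Proof of Corollary 1.* Such a message exists exactly when the source is perfectly scalable, because layers of vanishing rate can be merged into the first. A common optimal test channel satisfies conditions 1, 2 and (4). Conversely, conditions 1, 2 and (4) force $I(X;W_1|Y_k)=R$ and $I(X;W_k|W_1,Y_k)=0$. By (P2), $W_1$ is then optimal for decoder $k$. ∎

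As an application, take the pair of channels discussed in [13]. Here $X$ is a fair bit, $Y_1$ changes a 0 into a 1 with probability $a\in(0,1)$ and never changes a 1, and $Y_2$ is the mirror image. Both decoders require Hamming distortion $D\in(0,a/2)$, so their Wyner–Ziv rates are equal.

Decoder one faces an ordinary binary rate-distortion problem on the event $Y_1=1$. On that event, the posterior under any optimal test channel takes exactly the two values $2D/(1+a)$ and $1-2D/(1+a)$. Thus the likelihood ratio $P(w|0)/P(w|1)$ takes two values whose product is $a^{-2}$. For decoder two the product is $a^2$. By Corollary 1, the Heegard–Berger rate of this nondegraded pair strictly exceeds the common Wyner–Ziv rate.

## IV. The Rate Region Without Excess Sum Rate

Now let $N=2$ and $X\leftrightarrow Y_1\leftrightarrow Y_2$. We require the whole stream to be no longer than an optimal unlayered one, and ask how short its first layer can be.

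**Theorem 2.** *If $R_1+R_2=R_{HB}(D_1,D_2)$, then*
$$(R_1,R_2)\in\mathcal R(D_1,D_2)\iff(R_1,R_2)\in\mathcal R_{in}(D_1,D_2).$$

The proof is in Appendix A. Its task is to extract the common layer $V$ of (3) from an arbitrary code. We start with everything decoder one knows and erase a small part of $\mathbf Y_1$. Since there is no excess rate, what remains says almost nothing about a fresh letter of $Y_1$ that decoder two could not predict. We then reveal decoder two's reconstruction rules on a larger, but still negligible, set of coordinates. This makes the two decoders' auxiliary variables nearly independent given $V$ and the side information.

In particular, the bounds $R_1\ge R_1^*$ and $R_1+R_2\ge R_{HB}$ can be met together if and only if (3) meets them together.

The gap between these two goals can be large. Let $X=(S_1,S_2)$ be a pair of dependent bits, and let decoder $j$ require $S_j$ with zero Hamming distortion. Let $Y_1$ be $X$ erased with probability $\epsilon\in(0,1)$, and let $Y_2$ be constant. Then $R_1^*=\epsilon H(S_1)$ and $R_{HB}=H(S_2)+\epsilon H(S_1|S_2)$. The sum rate in (3) exceeds $R_{HB}$ by at least
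$$(1-\epsilon)I(S_1;V|S_2)+\epsilon I(S_1;S_2|V).$$
If this vanishes, then $P_{S_1|V}=P_{S_1|S_2}$ almost surely, so $V$ determines $S_2$. By Theorem 2, the least first-stage rate at minimum sum rate is $\epsilon H(S_1,S_2)$, however weak the dependence. The outer bounds of [2] allow $\epsilon H(S_1)$.

## V. The Doubly Symmetric Binary Source

Let $X$ be uniform on $\{\pm1\}$. Decoder one observes the output $Y$ of a binary symmetric channel with crossover probability $p\in(0,1/2)$. Decoder two has no side information, and both use Hamming distortion. In this section, subscripts on $Y$ denote time. Put
$$\rho=1-2p,\qquad c_j=1-2D_j,\qquad R=R_1+R_2,$$
$$\varphi(x)=\log2-h_b\!\left(\tfrac{1-x}2\right),\qquad G(x)=\varphi(x)-\varphi(\rho x).$$
The function $G$ is even and strictly convex. The divergence between the laws on $\{\pm1\}$ with means $x$ and $t$ is
$$\mathrm{kl}(x,t)=\varphi(x)-x\operatorname{artanh}t-\tfrac12\log(1-t^2).$$
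If $W\leftrightarrow X\leftrightarrow Y$ and $\xi=\mathbb E[X|W]$, direct calculation gives
$$I(X;W|Y)=\mathbb EG(\xi),\qquad 1-2\delta_1(W,Y)=\mathbb E\max(|\xi|,\rho).\tag{11}$$

### A. An inner bound

Two choices in (3) give achievable points $(R_1,R,c_1,c_2)$.

**Type (a).** Let $V=W_2$ be a uniform sign. Let $\xi\in[-1,1]$ be independent of $V$, with mean $v$ and at most three values. Take $W_1=(V,\xi)$ and $\mathbb E[X|W_1]=V\xi$. This gives
$$\big(\mathbb EG(\xi),\ \mathbb EG(\xi)+\varphi(\rho v),\ \mathbb E\max(|\xi|,\rho),\ v\big).$$

**Type (b).** Let $V=W_1\leftrightarrow W_2\leftrightarrow X$ be a cascade of binary symmetric channels, with $0\le x=\mathbb E[XW_1]\le v=\mathbb E[XW_2]$. This gives
$$\big(G(x),\ \varphi(v),\ \max(x,\rho),\ v\big).$$

Let $\mathcal K$ be the convex hull of these points, which is compact. Let $\mathcal R_{bin}(D_1,D_2)$ consist of the nonnegative pairs for which some point of $\mathcal K$ has rates at most $(R_1,R_1+R_2)$ and correlations at least $(c_1,c_2)$. By time sharing, $\mathcal R_{bin}\subseteq\mathcal R_{in}$.

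### B. An outer bound

In (2), let $Z$ be decoder two's reconstruction and put $\xi=Z\,\mathbb E[X|W_1,W_2]$. Since $I(Y;W_2)\ge\varphi(\mathbb E[YZ])$, every achievable point satisfies, for some $\xi$,
$$R\ge\mathbb EG(\xi)+\varphi(\rho\,\mathbb E\xi),\qquad c_1\le\mathbb E\max(|\xi|,\rho),\qquad c_2\le\mathbb E\xi.\tag{12}$$
This bound does not involve $R_1$. To capture the tradeoff, define for $\kappa\in[\frac{1+\rho}2,1]$
$$\tau_\kappa(t)=\operatorname{median}\{\rho t,\ \kappa(1+t)-1,\ 1-\kappa(1-t)\}.$$
This function is odd. For $t\ge0$ it equals $\max\{\rho t,\kappa(1+t)-1\}$ and lies in $[\rho t,t]$.

**Theorem 3.** *Fix $\kappa$ as above and $\ell\ge0$, and put $\sigma=\tanh\ell$. For every achievable point there are random variables $\xi\in[-1,1]$ and $t\in[-\sigma,\sigma]$ such that*
$$R_1\ge\mathbb EG(\xi),\qquad c_1\le\mathbb E\max(|\xi|,\rho),$$
$$R-\ell c_2+\log\cosh\ell\ \ge\ \mathbb E\big[\mathrm{kl}(\xi,t)-\mathrm{kl}(\rho\xi,\tau_\kappa(t))\big].\tag{13}$$

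*Proof of Theorem 3.* By weak compactness, it suffices to treat one code with its actual rates and distortions. Put $A=T_1$, $U_i=(A,Y_1^{i-1},X_{i+1}^n)$ and $\xi_i=\mathbb E[X_i|U_i]$. Replacing $X_i$ by $Y_i$ one coordinate at a time gives
$$nR_1\ge I(\mathbf X;A|\mathbf Y)=H(\mathbf Y|A)-H(\mathbf X|A)=\sum_i\mathbb EG(\xi_i).$$
Decoder one can be simulated from $(U_i,Y_i)$, so $nc_1\le\sum_i\mathbb E\max(|\xi_i|,\rho)$ by (11).

Let $\mathbf Z$ be the output of decoder two, and define
$$K(\mathbf x|\mathbf z)=\prod_i\frac{e^{\ell x_iz_i}}{2\cosh\ell},\qquad q_0(\mathbf x|a)=\sum_{\mathbf z}P(\mathbf z|a)K(\mathbf x|\mathbf z).$$
Nonnegativity of divergence gives $I(\mathbf X;\mathbf Z|A)\ge\mathbb E\log[K(\mathbf X|\mathbf Z)/q_0(\mathbf X|A)]$. Since $nR\ge I(\mathbf X;A,\mathbf Z)$, it follows that
$$n(R-\ell c_2+\log\cosh\ell)\ge D(P_{\mathbf X|A}\|q_0|P_A).\tag{14}$$

Construct $q_i$ from $q_{i-1}$ as follows. Keep the marginal law of the coordinates other than $i$, and replace the conditional mean $t$ of coordinate $i$ by $\tau_\kappa(t)$. We claim that flipping any coordinate $j>i$ changes $q_i$ by a factor of at most $e^{2\ell}$.

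The claim is clear for $q_0$. At step $i$, the masses $(b_+,b_-)$ of two strings differing only in coordinate $i$ are replaced by
$$(b_++b_-)\,\frac{1\pm\tau_\kappa(t)}2,\qquad t=\frac{b_+-b_-}{b_++b_-}.$$
Each of the three affine functions defining $\tau_\kappa$ maps $[-1,1]$ into itself. Hence each new mass is a median of three linear forms in $(b_+,b_-)$ with nonnegative coefficients. The operation is therefore order-preserving and positively homogeneous. It preserves every coordinatewise inequality $(b_+,b_-)\le e^{2\ell}(b_+',b_-')$, which proves the claim.

Let $t_i$ be the conditional mean of coordinate $i$ under $q_{i-1}$, evaluated at $U_i$. The claim gives $|t_i|\le\sigma$. Let $\mathcal D_i$ be the conditional divergence, given $A$, between the law of $(Y_1^i,X_{i+1}^n)$ and $q_i$. By the chain rule,
$$\mathcal D_{i-1}-\mathcal D_i=\mathbb E[\mathrm{kl}(\xi_i,t_i)-\mathrm{kl}(\rho\xi_i,\tau_\kappa(t_i))].$$
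Sum over $i$ and use (14) and $\mathcal D_n\ge0$. Finally, let $(\xi,t)=(\xi_i,t_i)$ for a uniformly random $i$. ∎

To evaluate this bound, introduce the affine function
$$\Lambda_{t,\tau}(x)=G(x)-\mathrm{kl}(x,t)+\mathrm{kl}(\rho x,\tau)=sx-\gamma,$$
$$s=\operatorname{artanh}t-\rho\operatorname{artanh}\tau,\qquad \gamma=\tfrac12\log\tfrac{1-\tau^2}{1-t^2}.\tag{15}$$
The function $\Lambda_{t,\rho t}$ is the tangent to $G$ at $t$. Write $\Lambda_t=\Lambda_{t,\tau_\kappa(t)}$. Then $\Lambda_t(x)\le\Lambda_{|t|}(|x|)$. For $t\ge0$, on the two branches of $\tau=\tau_\kappa(t)$,
$$\partial_t\Lambda_t(x)=\begin{cases}G''(t)(x-t),&\tau=\rho t,\\[2pt] \dfrac1{1+t}\left[\dfrac{1-\rho x}{1-\tau}-\dfrac{1-x}{1-t}\right],&\tau=\kappa(1+t)-1.\end{cases}\tag{16}$$
Because $\tau\ge\rho t$, this derivative is nonnegative when $t\le x$.

### C. The rate region

**Theorem 4.** *If $p\ge1/5$ or $D_2\ge1/5$, then $\mathcal R(D_1,D_2)=\mathcal R_{bin}(D_1,D_2)$.*

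The proof is in Appendix B. In this range, the theorem settles the regions I-A and I-B left open in [2].

The boundary point of least first-stage rate can be found for every $p$. Let $x_c=1-2d_c\in(\rho,1)$ solve $G(x_c)=(x_c-\rho)G'(x_c)$, so that $d_c$ is the critical distortion of [1]. The case $D_1\le d_c$ is settled in [2]. For $d_c<D_1<p$, put
$$\vartheta=\frac{p-D_1}{p-d_c},\qquad w=\vartheta x_c .$$
Then $R_1^*=\vartheta G(x_c)$ by [1].

**Theorem 5.** *Let $d_c<D_1<p$ and $0\le c_2\le1$. The least $R_2$ with $(R_1^*,R_2)\in\mathcal R(D_1,D_2)$ is*
$$\begin{cases}\varphi(\rho c_2),&c_2\le w,\\ \varphi(c_2-2pw),&w\le c_2\le\rho x_c+2pw,\\ \vartheta\varphi(\rho x_c)+(1-\vartheta)\varphi\big(\frac{c_2-w}{1-\vartheta}\big),&\rho x_c+2pw\le c_2\le x_c,\\ \varphi(c_2)-R_1^*,&x_c\le c_2.\end{cases}$$

*Proof of Theorem 5.* We have $G(x)\ge G'(x_c)[\max(|x|,\rho)-\rho]$, with equality only at $0$ and $\pm x_c$. Thus $R_1=R_1^*$ forces the variable $\xi$ of Theorem 3 to lie in $\{0,\pm x_c\}$, with $P(\xi\ne0)=\vartheta$.

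In the first range, (12) and the same tangent inequality give the converse. It is attained by type (a) with $\xi\in\{0,\pm x_c\}$, $P(\xi\ne0)=\vartheta$ and mean $c_2$.

In the second range, take $\kappa=1$ and $\sigma=c_2-2pw$. The integrand in (13) is at least $G(\xi)-2p\ell|\xi|$. Hence $R_2\ge\ell\sigma-\log\cosh\ell=\varphi(\sigma)$. To attain this, use type (a) with $\xi\in\{0,x_c\}$ and $v=\sigma/\rho$ for a fraction $w/v$ of the time. Use type (b) with $(x,v)=(0,\sigma)$ for the rest.

In the third range, take $\sigma=(c_2-w)/(1-\vartheta)$ and $\kappa=(1+\rho x_c)/(1+\sigma)$, so that $\tau_\kappa(\sigma)=\rho x_c$. The integrand is nonnegative at $\xi=0$. By (16), it is at least $\mathrm{kl}(x_c,\sigma)$ at $\xi=\pm x_c$. Hence $R\ge\vartheta\varphi(x_c)+(1-\vartheta)\varphi(\sigma)$. This is attained by mixing the type (b) points $(x_c,x_c)$ and $(0,\sigma)$ with weights $\vartheta$ and $1-\vartheta$.

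In the last range, the same mixture of $(x_c,c_2)$ and $(0,c_2)$ attains the ordinary rate-distortion bound $R\ge\varphi(c_2)$. ∎

## VI. Conclusion

Perfect scalability has a single-letter characterization for every finite-alphabet source with arbitrary side information. Whenever any code achieves it, nested quantization and binning achieve it. The same scheme is optimal at minimum sum rate for two stages with $X\leftrightarrow Y_1\leftrightarrow Y_2$.

For the binary source, Theorems 2 and 5 identify both ends of the tradeoff, and Theorem 4 gives the whole region when $\max(p,D_2)\ge1/5$. We have not determined the boundary between the two ends when both $p$ and $D_2$ are below $1/5$. The restriction enters only through Lemma 1 of Appendix C.

## Appendix A: Proof of Theorem 2

Only the converse is needed. Write $J=(Y_1,Y_2)$. Under the Markov condition of (3), the sum rate there equals
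$$\Gamma=I(Y_1;V,W_2|Y_2)+I(X;V,W_2|J)+I(X;W_1|V,J).$$
For any joint law, Markov or not, the chain rule gives
$$\Gamma\le I(Y_1;V,W_2|Y_2)+I(X;V,W_1,W_2|J)+I(W_1;W_2|V,J).\tag{17}$$

Take symmetrized codes achieving $(R_1,R_2)$, with distortions at most $D_j'\downarrow D_j$. Put $r=R_{HB}(D_1',D_2')$. By (P1), $I(\mathbf X;A_2)\le n(r+\Delta)$, where $\Delta\to0$ and we may assume $n\Delta\ge1$. Fix an integer $L\ge2$. Terms $o(1)$ refer to $n\to\infty$ with $L$ fixed.

*Step 1: stabilizing decoder two.* For a set $F$ of size $\nu$ and distinct $i,j\notin F$, let
$$\iota_\nu=I(X_j;X_i|A_2,X_F,Y_{2,\bar j}).$$
By symmetry and the chain rule, $\sum_\nu\iota_\nu\le\log|\mathcal X|$. The sum of $1/\nu$ over $n\Delta\le\nu\le n\sqrt\Delta$ tends to infinity. We can therefore choose $\nu$ in this range with $\nu\iota_\nu\to0$. Fix $F$ of this size, and put $A=(A_1,X_F)$ and $B=(A_2,X_F)$.

Let $\mathcal Z$ be the set of maps $\mathcal Y_2\to\hat{\mathcal X}_2$. For a law $\pi$ on $\mathcal X$, define a cost and a law on $\mathcal Z$ by
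$$c(\pi,z)=\sum_{x,y}\pi(x)P_{Y_2|X}(y|x)\,d_2(x,z(y)),\qquad g_\pi(z)\propto e^{-Lc(\pi,z)}.$$
For $j\notin F$, let $\pi_j$ be the posterior of $X_j$ given $(B,Y_{2,\bar j})$. Draw $Z_j\sim g_{\pi_j}$ using independent randomness. The mean cost under $g_\pi$ exceeds the minimum cost by at most $\log|\mathcal Z|/L$, so
$$\mathbb E\,d_2(X_j,Z_j(Y_{2,j}))\le D_2'+\log|\mathcal Z|/L.\tag{18}$$
The probabilities $g_\pi(z)$ are Lipschitz in $\pi$ and bounded away from zero. Bounding divergence by $\chi^2$ gives $D(g_\pi\|g_{\pi'})\le K_L\|\pi-\pi'\|_1^2$, with $K_L$ independent of $n$.

*Step 2: the auxiliary variables.* Choose a set $E\subset\bar F$ of size $L\nu$, and $L^2\nu$ further coordinates $j_1,j_2,\dots$ outside $E\cup F$. By the chain rule,
$$\sum_sI(Z_{j_s};Y_{1,E}\mid A,\mathbf Y_2,Y_{1,\bar E},Z_{j_1},\dots,Z_{j_{s-1}})\le L\nu\log|\mathcal Y_1|.$$
Select a term that is at most $\log|\mathcal Y_1|/L$, and put $i=j_s$ and $P=\{j_1,\dots,j_{s-1}\}$. With coordinate $i$ as the generic letter, define
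$$V=(A,\ Y_{2,\bar i},\ Y_{1,\overline{E\cup\{i\}}},\ Z_P),\qquad W_1=(V,Y_{1,E}),\qquad W_2=Z_i .$$
The choice of $s$ gives
$$I(W_1;W_2|V,J)\le\log|\mathcal Y_1|/L.\tag{19}$$
Also $\delta_1(W_1,Y_1)\le D_1'$, because $(W_1,Y_{1,i})$ contains $(A_1,\mathbf Y_1)$.

*Step 3: the first rate.* Let $Q=\overline{F\cup P}$. By symmetry within $Q$ and subadditivity of entropy,
$$|Q|\,I(X;V,W_1|J)\le I(X_Q;A,Z_P|\mathbf J)\le I(\mathbf X;A_1)+\nu\log|\mathcal X|+|P|\log|\mathcal Z|.$$
Since $\nu=o(n)$, this gives $I(X;V,W_1|J)\le R_1+o(1)$.

*Step 4: the sum rate.* For $0\le u<n-\nu$, let $S$ be a set of $u$ coordinates outside $F\cup\{i\}$. Define
$$b_u=\big[H(Y_1|Y_2)-H(Y_{1,i}|B,\mathbf Y_2,Y_{1,S\cup F})\big]+\big[H(X|J)-H(X_i|B,\mathbf J)\big].$$
The sequence $b_u$ is nondecreasing. The conditioning on $Y_{1,F}$ is immaterial, since $B$ contains $X_F$. Thus $b_0$ is the expression in (2) for the feasible pair $\big((B,J_{\bar i}),(B,Y_{2,\bar i})\big)$, and so $b_0\ge r$. Moreover,
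$$\sum_ub_u\le I(Y_{1,\bar F};B|\mathbf Y_2)+I(X_{\bar F};B|\mathbf Y_2,Y_{1,\bar F})=I(X_{\bar F};A_2|X_F,\mathbf Y_2)\le n(r+\Delta).$$
Take $u=n-\nu-1-L\nu$. There are $L\nu+1$ terms from this index on, so
$$b_u\le r+\frac{n\Delta+\nu r}{L\nu}\le r+\frac{1+r}L .$$
The variables $Z_j$ are generated from $(B,\mathbf Y_2)$. Hence the two brackets in this $b_u$ bound the first two terms of (17), respectively. With (19), we obtain
$$\Gamma\le r+(1+r+\log|\mathcal Y_1|)/L .$$

*Step 5: the Markov condition.* The variable $Z_P$ may depend on $Y_{2,i}$. For $j\in P$, let $\pi_j'$ be the posterior of $X_j$ given $(B,Y_{2,\bar j},X_i)$. It does not depend on $Y_{2,i}$, and $\mathbb ED(\pi_j'\|\pi_j)=\iota_\nu$. The variable $Z_i$ is generated without using $J_i$. Therefore, by Step 1 and Pinsker's inequality,
$$I(J_i;V,W_1,W_2|X_i)\le I(J_i;Z_P|B,\mathbf X,J_{\bar i})\le\sum_{j\in P}\mathbb ED(g_{\pi_j}\|g_{\pi_j'})\le2K_LL^2\nu\iota_\nu\to0 .$$

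Replace $J_i$ by a fresh output of $P_{J|X}$ with input $X_i$. The Markov condition now holds exactly, and the joint law has changed by $o(1)$ in total variation. So the distortions change by $o(1)$. The first rate and $\Gamma$ are combinations of conditional entropies of $X$ and of $Y_1$, so by (P3) they also change by $o(1)$.

Let $n\to\infty$ and then $L\to\infty$. The distortion bounds of Steps 1 and 2, the rate bounds of Steps 3 and 4, and (P1) give $(R_1,R_2)\in\mathcal R_{in}(D_1,D_2)$. ∎

## Appendix B: Proof of Theorem 4

For $m\ge1$ and $\lambda,\ell\ge0$, put
$$\mathcal L=(m-1)R_1+R-\lambda c_1-\ell c_2+\log\cosh\ell .$$

**Claim.** *Let $\omega$ minimize $\mathcal L$ over $\mathcal K$. Suppose that $\ell=0$, or $\rho\le3/5$, or the last coordinate of $\omega$ is at most $3/5$. Then $\mathcal L(\omega')\ge\mathcal L(\omega)$ for every achievable point $\omega'$.*

The claim implies the theorem as follows. Let $D_1,D_2>0$, and minimize $(m-1)R_1+R$ over the points of $\mathcal K$ with correlations at least $(c_1,c_2)$. Slater's condition holds, since $\mathcal K$ contains a point with both correlations equal to one. So there are multipliers $\lambda,\ell$ satisfying complementary slackness, and the solution meets the hypothesis of the claim. Thus no achievable pair improves on $\mathcal R_{bin}$ for any $m$, and convexity gives $\mathcal R=\mathcal R_{bin}$. Zero distortions follow by compactness of $\mathcal K$.

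To prove the claim, put $\sigma=\tanh\ell$ and
$$f(x)=mG(x)-\lambda\max(|x|,\rho).$$
Let $\breve f$ be the convex envelope of $f$ on $[-1,1]$. The least value of $\mathcal L$ over type (a) points with mean $v$ is
$$\Psi(v)=\breve f(v)+\varphi(\rho v)-\ell v+\log\cosh\ell .$$
This function is strictly convex. Let $v^*\ge0$ be its minimizer, and put $F_a=\Psi(v^*)$ and $\tau^*=\rho v^*$. Optimality says that $s^*=\ell-\rho\operatorname{artanh}\tau^*$ is a subgradient of $\breve f$ at $v^*$. It follows that
$$f(x)\ge F_a+\Lambda_{\sigma,\tau^*}(x),\qquad |x|\le1,\tag{20}$$
with equality on the support of an optimal $\xi$. This support lies in $(-1,1)$, since $G'(x)\to\pm\infty$ at $\pm1$.

A type (b) point has value $f(x)-G(x)+\mathrm{kl}(v,\sigma)$, so its best choice of $v$ is $\max(x,\sigma)$. For $x\ge\sigma$ the resulting point is also of type (a). Hence
$$\mathcal L(\omega)=F=\min(F_a,F_b),\qquad F_b=\min_{0\le x\le\sigma}[f(x)-G(x)].$$
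Theorem 3 gives $\mathcal L(\omega')\ge\mathbb E[f(\xi)-\Lambda_t(\xi)]$. It is therefore enough to find $\kappa$ such that
$$f(x)\ge F+\Lambda_t(x),\qquad 0\le x\le1,\quad0\le t\le\sigma.\tag{21}$$

*Case 1: $v^*\le\sigma$.* This includes $\ell=0$. Take $\kappa=(1+\rho)/2$, so that $\tau_\kappa(t)=\rho t$. For $x\le\sigma$, (21) follows from $\Lambda_t\le G$. For $x>\sigma$ we have $\tau^*\le\rho\sigma<\rho x$, and hence
$$\Lambda_{\sigma,\tau^*}(x)\ge\Lambda_{\sigma,\rho\sigma}(x)\ge\Lambda_t(x).$$
Now apply (20).

In the remaining cases $v^*>\sigma$. Let $x_+\ge v^*$ be the largest value of an optimal $\xi$. By (20), the left derivative of $f$ at $x_+$ is at most $s^*$, and $s^*<G'(v^*)\le G'(x_+)$. Thus
$$\lambda>(m-1)G'(x_+)\ge(m-1)G'(\sigma).\tag{22}$$
On $[0,\sigma]$, the function $f-G$ is therefore nondecreasing up to $\rho$ and decreasing afterwards. Its value at $\sigma$ is at least $\Psi(\sigma)>F_a$. Consequently $F=\min(F_a,f(0))$.

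*Case 2: $v^*>\sigma$ and $F_a\ge f(0)$.* Here $F=f(0)$. Setting $x=0$ in (20) gives $\tau^*\le\sigma$. Every minimizer of $\mathcal L$ has last coordinate at least $\sigma$. The hypothesis of the claim therefore implies $\tau^*\le3/5$, and this is its only use in this case.

Take $\kappa=(1+\tau^*)/(1+\sigma)$. This value is admissible because $\rho\sigma<\tau^*\le\sigma$, and it gives $\tau_\kappa(\sigma)=\tau^*$. If $\kappa=1$, then $\Lambda_t(x)=(1-\rho)x\operatorname{artanh}t\le\Lambda_\sigma(x)$, and (20) suffices. Assume $\kappa<1$, and let $t_0\in(0,\sigma)$ be the point where the two branches of $\tau_\kappa$ meet.

By (16), $\partial_t\Lambda_t(x)$ has the sign of $x-\chi(t)$. Here $\chi(t)=t$ for $t\le t_0$, and for $t\ge t_0$ it is defined by
$$\frac{1-\chi(t)}{1-\rho\chi(t)}=\frac{1-t}{1-\tau_\kappa(t)}.$$
The function $\chi$ is continuous and strictly increasing, and $\chi(t)\le t$. Put $x_1=\chi(\sigma)$ and $\Omega(x)=\max_{0\le t\le\sigma}\Lambda_t(x)$. We must show that $f-F\ge\Omega$.

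On $[0,t_0]$ we have $\Omega=G$, and the inequality follows from $F\le F_b$. On $[x_1,1]$ we have $\Omega=\Lambda_\sigma$, and it follows from (20).

On $[t_0,x_1]$ the maximum is attained at $t=\chi^{-1}(x)$. There $\Omega=sx-\gamma$ and $\Omega'=s$, with $s,\gamma$ as in (15) and $\rho x\le\tau\le\tau^*\le3/5$. By Lemma 1, $\Omega'\ge G'$ on this interval, and $\Omega/G$ is nondecreasing on its part below $\rho$.

On the part above $\rho$, (22) gives
$$(f-\Omega)'\le(m-1)G'-\lambda<0,$$
so the inequality extends leftwards from $x_1$. On the part below $\rho$ we have $f-F=mG$. The inequality $\Omega/G\le m$ holds at its right endpoint, and hence throughout. This proves (21).

*Case 3: $v^*>\sigma$ and $F_a<f(0)$.* Now $\omega$ is a mixture of optimal type (a) points. Its last coordinate is $v^*$, so again $\tau^*\le3/5$. Since $\breve f$ is even and $v^*>0$, we have $s^*\ge0$. For $u\ge1/m$, let $\mathcal L_u$ have the multipliers
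$$(um,\ u\lambda,\ \rho\operatorname{artanh}\tau^*+us^*).$$
This replaces $f$ by $uf$ and $s^*$ by $us^*$. It leaves $v^*$, $\tau^*$ and the optimal type (a) points unchanged. The difference $\mathcal L_u(\omega')-\mathcal L_u(\omega)$ is affine in $u$. By (12), it is nonnegative at $u=1/m$.

If $s^*=0$, its slope is the value of $mR_1-\lambda c_1-\min f$ at $\omega'$. This is nonnegative by the first two inequalities of Theorem 3.

If $s^*>0$, the last multiplier grows without bound. So there is a first $u>1$ at which the conditions of Case 3 fail. By continuity, $\omega$ still minimizes $\mathcal L_u$ over $\mathcal K$ there. Case 1 or Case 2 then shows that the difference is nonnegative at that $u$.

In either event, the difference is nonnegative at $u=1$. ∎

## Appendix C: An Elementary Inequality

**Lemma 1.** *Let $0<x<1$ and $\rho x\le\tau<1$. Define $t$ by $\frac{1-t}{1-\tau}=\frac{1-x}{1-\rho x}$, and define $s,\gamma$ by (15). Then $s\ge G'(x)$. If also $x\le\rho$ and $\tau\le3/5$, then*
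$$sG(x)\ge(sx-\gamma)G'(x).$$

*Proof of Lemma 1.* Fix $x$ and increase $\tau$ from $\tau_0=\rho x$. At $\tau_0$ we have $t=x$, $s=G'(x)$ and $\gamma=xG'(x)-G(x)$. Since $0<dt/d\tau<1$, the inequality $\tau\ge\rho t$ holds throughout. Hence
$$\frac{ds}{d\tau}=\frac1{1-\tau}\left[\frac1{1+t}-\frac\rho{1+\tau}\right]\ge0,$$
which proves the first statement.

Put $\bar x=x-G(x)/G'(x)>0$. The second statement says that $\gamma-\bar xs\ge0$. This quantity vanishes at $\tau_0$. Using $t-\tau=(1-\tau)(1-\rho)x/(1-\rho x)$, we find
$$\frac{d(\gamma-\bar xs)}{d\tau}=\frac{(1-\rho)\bar x}{1+t}\left[\frac C{1+\tau}-\frac1{1-\tau}\right],\qquad C=\frac{x/\bar x+\tau_0}{1-\tau_0}.\tag{23}$$
Since $G''\ge1-\rho^2$, we have $G(x)\ge(1-\rho^2)x^2/2$. Also
$$xG'(x)-G(x)=\tfrac12\log\frac{1-\rho^2x^2}{1-x^2}\le\frac{(1-\rho^2)x^2}{2(1-x^2)}.$$
Thus $x/\bar x=1+G/(xG'-G)\ge2-x^2\ge2-\tau_0$, where the last step uses $x\le\rho$. So $C\ge2/(1-\tau_0)$.

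Let $\Theta(\tau)$ be the integral from $\tau_0$ to $\tau$ of the bracket in (23). It is concave and vanishes at $\tau_0$. Moreover, $(1-\tau_0)\Theta(3/5)\ge g(\tau_0)$, where
$$g(u)=2\log\frac8{5(1+u)}-(1-u)\log\frac{5(1-u)}2 .$$
We have $g''(u)=2/(1+u)^2-1/(1-u)$. So $g$ is convex up to $u_0=\sqrt5-2<1/4$, and concave afterwards. Since $g(0)=\log1.024>0.023$ and $g'(0)=\log2.5-1>-0.084$, the tangent at zero shows that $g>0$ on $[0,u_0]$. Concavity and $g(3/5)=0$ give $g\ge0$ on $[u_0,3/5]$.

Therefore $\Theta\ge0$ on $[\tau_0,3/5]$. The factor in front of the bracket in (23) is positive and decreasing in $\tau$. Integration by parts now gives $\gamma-\bar xs\ge0$. ∎
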